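\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\def\gl{\mathop{\rm gl.dim}\nolimits}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Z{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\title[Toric NCCRs that are not connected by triality]{Toric non-commutative crepant resolutions that are not connected by triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

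\begin{document}
\begin{abstract}
We show that the toric non-commutative crepant resolutions (NCCRs) of a
four-dimensional Gorenstein toric singularity need not be connected by
trialities, that is, by Iyama--Wemyss mutations at vertices without
loops. This holds even if the sequence may pass through non-toric
NCCRs. A toric Calabi--Yau fourfold can therefore have toric phases in
different triality webs, and the number of such webs is unbounded.
The quivers in our examples have no loops, so triality is defined at
every vertex.

In each dimension at least five, we construct toric NCCRs that are not
connected by mutations at single indecomposable summands, with or
without loops. In both results the obstruction is the NCCR induced on
a face of the lattice polytope. We also prove the conjecture of Malter
and Sheshmani that the existence of an NCCR passes to faces.
\end{abstract}

\maketitle
\tableofcontents

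\section*{Introduction}

A Gorenstein singularity usually has many non-commutative crepant
resolutions (NCCRs) in the sense of Van den Bergh \cite{VdB04} if it
has one. Iyama and Wemyss introduced mutation as a way of passing
between them, parallel to flops of crepant resolutions \cite{IW}. For
a toric singularity, an NCCR is called toric if it is given by a direct
sum of divisorial modules. In dimension three, toric NCCRs are
described by dimer models \cite{Boc12,Bro}, and mutation at a vertex of
the quiver corresponds to Seiberg duality. Connectedness under mutation
is known for the toric NCCRs of conifold quotients \cite{Boc12} and of
reflexive polygons \cite{Nak19}. Nordskova and Van den Bergh prove a
corresponding result for all NCCRs of cones over del Pezzo surfaces
\cite{NVdB26}.

In dimension four, dimer models are replaced by the brane brick models
of Franco, Lee and Seong \cite{FLS16a}, also called toric phases, and
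Seiberg duality is replaced by the triality of Gadde, Gukov and Putrov
\cite{FLS16b,GGP}. Triality is performed at a node without adjoint
fields, and its algebraic form is the mutation of a graded quiver with
potential, or of a tilting object, at that node \cite{CFGH,FM,Opp}.
Accordingly, by a \emph{triality} of an NCCR we mean a left or right
Iyama--Wemyss mutation that exchanges one indecomposable summand whose
vertex has no loop (Definition~\ref{deftri}). The result need not be
toric.

The usual way to list the toric phases of a Calabi--Yau fourfold is to
start from one phase and apply trialities. Carcamo and Franco carry
this out for the cones over smooth toric Fano threefolds. They point
out that a fourfold might have toric phases which are not joined by
any sequence of trialities, whether or not the intermediate phases are
toric \cite{CF25}. We show that such fourfolds exist.

Fix integers $p,m\geq2$ and $e\geq1$. Grade
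$S=k[x_0,x_1,x'_0,x'_1,y_1,\ldots,y_e]$ by
$G=\Z\oplus\Z/p\Z\oplus\Z/m\Z$ with weights
\begin{equation}\label{weights}
\begin{gathered}
\vec{x}_0=(1,0,-e),\quad \vec{x}_1=(1,0,0),\quad
\vec{x}'_0=(-1,1,0),\quad \vec{x}'_1=(-1,-1,0),\\
\vec{y}_1=\cdots=\vec{y}_e=(0,0,1).
\end{gathered}
\end{equation}
Then $R=S_0$ is a Gorenstein toric singularity of dimension $e+3$. A
\emph{height function} is a map $h\colon\Z/p\Z\to\Z$ with
$|h(r+1)-h(r)|\leq1$ for all $r$. It determines a toric NCCR
\[
\Lambda_h=\End_R(M_h),\qquad
M_h=\bigoplus_{r\in\Z/p\Z}\ \bigoplus_{t\in\Z/m\Z}
\bigl(S_{(h(r),r,t)}\oplus S_{(h(r)+1,r,t)}\bigr).
\]
Let $\nu(h)$ be the number of $r$ with $h(r+1)\neq h(r)$. It takes
every even value between $0$ and $p$.

\begin{Thm}[Theorem \ref{main4}]
Let $e=1$, so that $\dim R=4$. The quiver of each $\Lambda_h$ has no
loops. If $\nu(h)\neq\nu(h')$, then no NCCR obtained from $\Lambda_h$
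by trialities is Morita equivalent to an NCCR obtained from
$\Lambda_{h'}$ by trialities. In particular, the toric NCCRs of $R$ lie
in at least $\lfloor p/2\rfloor+1$ different triality webs.
\end{Thm}

The algebras in this theorem are familiar ones. They are the orbifold
reductions \cite{FLS17} of the dimer models of the threefolds $Y^{p,0}$
\cite{BHK}. The smallest case has eight vertices (Example~\ref{exF0}).

One may try to restore connectedness by allowing loops at the mutated
vertex. We call a mutation \emph{irreducible} if it exchanges one
indecomposable summand, with no further condition. From dimension five
on, even these moves are not enough.

\begin{Thm}[Theorem \ref{main5}]
Let $e\geq2$, so that $\dim R=e+3\geq5$. If $\nu(h)\neq\nu(h')$, then no
NCCR obtained from $\Lambda_h$ by irreducible mutations is Morita
equivalent to an NCCR obtained from $\Lambda_{h'}$ by irreducible
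mutations.
\end{Thm}

The closest earlier result goes in the opposite direction. When the
divisor class group has rank one, Tomonaga classifies toric NCCRs by
upper sets and proves that any two are joined by Iyama--Wemyss
mutations \cite{Tom25}. We use this classification to see that
$\Lambda_h$ is an NCCR. The connectedness theorem applies to our rings,
so all the $\Lambda_h$ are derived equivalent. Each of the mutations it
provides exchanges $m$ summands at once. Our theorems show that these
mutations cannot in general be replaced by trialities in dimension
four, or by irreducible mutations in higher dimensions.

The lattice polytope of $R$ has a quadrilateral face, which corresponds
to a prime ideal $\p$. At $\p$, the algebra $\Lambda_h$ is Morita
equivalent to a localized dimer algebra with $4p+2\nu(h)$ arrows. We
prove that the mutations in question do not change this localization.
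For a triality this is because the exchange sequence splits away from
the origin. For an irreducible mutation, we show that each summand at
$\p$ occurs in at least two indecomposable summands of the NCCR module.
Otherwise, finite global dimension would force a non-trivial line
bundle on $V(\p)\setminus\{0\}$ to be trivial.

For fourfolds with divisor class group of rank one, we obtain a
complete answer at the level of modules: they are all connected by
trialities exactly when the polytope is not a pyramid
(Theorem~\ref{dichotomy}). Our invariant is trivial for isolated
singularities. We therefore do not decide connectedness in that case,
which includes the eighteen cones studied in \cite{CF25}.

Appendix~\ref{appfaces} concerns the NCCR induced on an arbitrary face.
Malter and Sheshmani prove that a toric NCCR for a lattice polytope
gives one for each face, and conjecture the same for arbitrary NCCRs
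\cite[\S~3]{MS26}. Theorem~\ref{faces} proves their conjecture.

\subsection*{Conventions}
The field $k$ is algebraically closed of characteristic zero, and
modules are finitely generated. We write $\add X$ for the category of
direct summands of the modules $X^{\oplus n}$, and
$(-)^*=\Hom_R(-,R)$. The word \emph{graded}, with no group specified,
refers to a $\Z$-grading. On a polynomial ring and its homogeneous
components for another grading, this is the grading by total degree.

\section{Preliminaries on NCCRs and mutations}

In this section, we fix the notions of mutation that we compare. Let
$R=\bigoplus_{i\geq0}R_i$ be a finitely generated graded Gorenstein
normal domain with $R_0=k$ and $\dim R\geq2$.

\begin{Def}\cite{IW,VdB04}
Let $M$ be a non-zero reflexive $R$-module and $\Lambda=\End_R(M)$.
\begin{enumerate}
\item $M$ \emph{gives an NCCR} if $\Lambda$ is a maximal
Cohen--Macaulay $R$-module and $\gl\Lambda<\infty$.
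\item For $0\neq N\in\add M$, choose a right $(\add N)$-approximation
$f\colon N_0\to M$ and a right $(\add N^*)$-approximation
$f'\colon N_1^*\to M^*$. The \emph{right} and \emph{left mutations} of
$M$ at $N$ are
\[
\mu_N^+(M)=N\oplus\Ker f,\qquad \mu_N^-(M)=N\oplus(\Ker f')^*.
\]
\end{enumerate}
\end{Def}

Thus $N$ is the part of $M$ that is kept. We consider mutations up to
additive closure.

\begin{Thm}\cite[\S~6]{IW}\label{IWthm}
Suppose that $M$ gives an NCCR. Then $\mu_N^+(M)$ and $\mu_N^-(M)$ give
NCCRs, and these are derived equivalent to $\End_R(M)$. Up to additive
closure, $\mu_N^+$ and $\mu_N^-$ do not depend on the approximations
and are inverse to each other.
\end{Thm}

If $M$ and $N$ are graded, the approximations can be chosen graded, so
the mutations are graded. Graded $R$-modules form a Krull--Schmidt
category.

\begin{Def}\label{deftri}
Let $M$ be a graded module giving an NCCR, and let $M_0$ be an
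indecomposable graded summand. Let $N$ be the sum of the indecomposable
summands of $M$ that are not shifts of $M_0$, and assume $N\neq0$.
\begin{enumerate}
\item We call $\mu_N^\pm(M)$ the \emph{irreducible mutations} of $M$
exchanging $M_0$.
\item Let $[N]\subseteq\End_R(M_0)$ be the ideal of maps factoring
through $\add N$. The vertex $M_0$ \emph{has no loop} if
$\End_R(M_0)/[N]=k$.
\item If $\dim R=4$ and $M_0$ has no loop, we call $\mu_N^\pm(M)$ the
\emph{trialities} of $M$ at $M_0$.
\end{enumerate}
The \emph{triality web} of $M$ consists of the Morita equivalence
classes of the NCCRs obtained from $M$ by finite sequences of
trialities.
\end{Def}

The following standard observation says where a mutation has no effect.

\begin{Lem}\label{local}
Let $0\neq N\in\add M$ and $\q\in\Spec R$. If $\add N_\q=\add M_\q$, then
$\add\mu_N^\pm(M)_\q=\add M_\q$. The hypothesis holds for every
non-maximal $\q$ if $\End_R(M)/[N]$ is finite dimensional, and in
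particular for a triality.
\end{Lem}
\begin{proof}
The map $f_\q$ is a right $(\add N_\q)$-approximation of an object of
$\add N_\q$, hence a split epimorphism. Thus
$(\Ker f)_\q\in\add N_\q$. In the same way,
$(\Ker f')_\q\in\add N_\q^*$. This proves the first assertion.

If $\End_R(M)/[N]$ is finite dimensional, its localization at a
non-maximal prime $\q$ is zero. Then the identity of $M_\q$ factors
through $\add N_\q$. For a triality, $\End_R(M)/[N]$ is a matrix
algebra over $k$.
\end{proof}

\section{Preliminaries on toric singularities}\label{sectoric}

In this section, we recall the toric NCCRs in class group rank one and
single out the prime at which we will localize them. Let $G$ be a
finitely generated abelian group of rank one, and let
\[
S=k[x_0,\ldots,x_l,x'_0,\ldots,x'_{l'},y_1,\ldots,y_e]
\qquad(l,l'\geq1,\ e\geq0)
\]
be $G$-graded. We denote the weight of a variable $z$ by $\vec{z}$. We
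assume that the weights generate $G$ and have sum zero, and that the
images of $\vec{x}_i$, $\vec{x}'_j$ and $\vec{y}_r$ in
$G/G_{\rm tors}\cong\Z$ are positive, negative and zero respectively.

Then $R=S_0$ is a Gorenstein toric singularity of dimension
$l+l'+e+1$, and every Gorenstein toric singularity with divisor class
group of rank one has this form. Its lattice polytope is a pyramid if
and only if $e\geq1$. The map $\vec{g}\mapsto[S_{\vec{g}}]$ is an
isomorphism $G\cong\Cl(R)$, and multiplication gives
\begin{equation}\label{hom}
S_{\vec{g}'-\vec{g}}\cong\Hom_R(S_{\vec{g}},S_{\vec{g}'}).
\end{equation}
See \cite[\S~2 and \S~4]{Tom25} for these facts. For a finite set
$T\subseteq G$, put $M_T=\bigoplus_{\vec{g}\in T}S_{\vec{g}}$.

\subsection{Upper sets}

Let $q\colon G\to H=G/\sum_r\Z\vec{y}_r$ be the projection. We order
$H$ by taking the monoid generated by the $q(\vec{x}_i)$ and the
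$-q(\vec{x}'_j)$ as its positive cone, and put
$s=\sum_iq(\vec{x}_i)$. For an upper set
$\emptyset\neq I\subsetneq H$, put $J(I)=I\setminus(I+s)$. The set
$J(I)$ is \emph{convex}: it contains every element that lies between
two of its elements.

\begin{Thm}\cite[Proposition 1.9, Theorems 4.3 and 5.1]{Tom25}\label{Tom}
\begin{enumerate}
\item $M_T$ gives an NCCR if and only if $T=q^{-1}(J(I))$ for an upper
set $\emptyset\neq I\subsetneq H$.
\item Let $a$ be a minimal element of $I$. Then
$J(I\setminus\{a\})=(J(I)\setminus\{a\})\cup\{a+s\}$. The module of
$I\setminus\{a\}$ is obtained from that of $I$ by $l$ left mutations at
$M_{q^{-1}(J(I)\setminus\{a\})}$.
\item Any two such upper sets are joined by finitely many deletions of
minimal elements and their inverses.
\end{enumerate}
\end{Thm}

By \eqref{hom}, the vertex $S_{\vec{g}}$ of $M_T$ has no loop if the
following condition holds.
\begin{enumerate}
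\item[(L)] Every monomial $f\in R$ other than $1$ has a monomial
divisor $f'\in S$ with $\vec{g}+\deg_Gf'\in T\setminus\{\vec{g}\}$.
\end{enumerate}

\subsection{The distinguished prime}

Consider the prime ideal
\[
\p=R\cap(x_0,\ldots,x_l,x'_0,\ldots,x'_{l'})S.
\]
It corresponds to the face of the polytope spanned by the vertices
belonging to the $x_i$ and the $x'_j$. The ring $R/\p$ is the part of
$G$-degree zero of $k[y_1,\ldots,y_e]$, so it has dimension $e$.

\begin{Lem}\label{prime}
\begin{enumerate}
\item We have $(S_{\vec{g}})_\p\cong(S_{\vec{g}'})_\p$ if and only if
$q(\vec{g})=q(\vec{g}')$.
\item Every ring automorphism of $R$ preserves $\p$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Localization is a group homomorphism $\Cl(R)\to\Cl(R_\p)$, so we
may assume $\vec{g}'=0$. Suppose $q(\vec{g})=0$. Since the
$\vec{y}_r$ are torsion, $\vec{g}$ is the degree of a monomial $w$ in
the $y_r$, and a power of $w$ lies in $R\setminus\p$. Hence $w$ freely
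generates $(S_{\vec{g}})_\p$. Conversely, if $(S_{\vec{g}})_\p$ is
free, then $S_{\vec{g}}S_{-\vec{g}}\nsubseteq\p$ by \eqref{hom}. So
$S_{\vec{g}}$ contains a monomial in the $y_r$, and $q(\vec{g})=0$.

(2) It suffices to show that $\Cl(R_\q)$ is infinite if and only if
$\q\supseteq\p$. If $\q\supseteq\p$, then $\Cl(R_\q)$ surjects onto
$\Cl(R_\p)$, which is $H$ by (1). Otherwise, there is a monomial in
$\p\setminus\q$. It is divisible by a variable $z$ whose weight has
infinite order. This variable is a unit of $S\otimes_RR_\q$, so
$(S_{\vec{z}})_\q$ is free. Thus $\Cl(R_\q)$ is a quotient of the
finite group $G/\Z\vec{z}$.
\end{proof}

\section{Toric NCCRs from height functions}\label{secfamily}

In this section, $p,m\geq2$ and $e\geq1$, and $S$ has the weights
\eqref{weights}. These generate $G$ and have sum zero, so
Section~\ref{sectoric} applies with $l=l'=1$. We have
$H=\Z\oplus\Z/p\Z$ and $s=(2,0)$, and the positive cone of $H$ is
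generated by $(1,0)$, $(1,1)$ and $(1,-1)$.

For a height function $h$, the set $I_h=\{(n,r)\mid n\geq h(r)\}$ is an
upper set. We have
\[
J_h:=J(I_h)=\{b_r,c_r\mid r\in\Z/p\Z\},\qquad
b_r=(h(r),r),\quad c_r=(h(r)+1,r).
\]
By Theorem~\ref{Tom}(1), $M_h=M_{q^{-1}(J_h)}$ gives a toric NCCR
$\Lambda_h$. The aim of this section is the following statement.

\begin{Prop}\label{invariant}
Let $M$ and $M'$ be reflexive $R$-modules such that
$\add M_\p=\add(M_h)_\p$ and $\add M'_\p=\add(M_{h'})_\p$. If
$\End_R(M)$ and $\End_R(M')$ are Morita equivalent as rings, then
$\nu(h)=\nu(h')$.
\end{Prop}

To prove it, we first describe the algebra attached to the
quadrilateral face. Give $\overline{S}=k[x_0,x_1,x'_0,x'_1]$ the
$H$-grading induced by $q$, and put
\[
\overline{R}=\overline{S}_0,\qquad
\Gamma_h=\bigoplus_{a,a'\in J_h}\overline{S}_{a'-a}.
\]
By Theorem~\ref{Tom}(1), $\Gamma_h$ is a toric NCCR of the
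three-dimensional ring $\overline{R}$. Its \emph{arrows} are the
non-constant monomial maps $a\to a'$ that are not composites of two
non-constant monomial maps. The next lemma is a special case of
\cite[Theorem 6.14]{Tom25}, and we include the short proof.

\begin{Lem}\label{arrows}
The algebra $\Gamma_h$ has $4p+2\nu(h)$ arrows, and none of them is a
loop.
\end{Lem}
\begin{proof}
Let $f\colon a\to a'$ be an arrow that is not a variable. Then
$a+q(\vec{z})\notin J_h$ for every variable $z$ dividing $f$. If $f$
involved only the $x_i$, or only the $x'_j$, this would contradict the
convexity of $J_h$. So $f$ is divisible by some $x_ix'_j$. Write
$q(\vec{x}'_j)=(-1,\varepsilon)$.

From $a+(1,0)\notin J_h$ we get $a=c_r$ for some $r$. From
$(h(r),r+\varepsilon)\notin J_h$ we get $h(r+\varepsilon)=h(r)+1$. Then
$x_ix'_j$ is a map $c_r\to b_{r+\varepsilon}$, so $f=x_ix'_j$.
Conversely, this map is an arrow whenever $h(r+\varepsilon)=h(r)+1$,
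since neither of its variables leads from $c_r$ into $J_h$.

Hence the arrows are the $2p$ maps $x_0,x_1\colon b_r\to c_r$, together
with the following maps for each $r\in\Z/p\Z$.
\[
\begin{array}{c|lll}
h(r+1)-h(r) & \multicolumn{3}{c}{\text{arrows}}\\ \hline
0 & x'_0\colon c_r\to b_{r+1}, & x'_1\colon c_{r+1}\to b_r & \\
1 & x'_1\colon b_{r+1}\to b_r, & x'_1\colon c_{r+1}\to c_r,
  & x_0x'_0,\,x_1x'_0\colon c_r\to b_{r+1}\\
-1 & x'_0\colon b_r\to b_{r+1}, & x'_0\colon c_r\to c_{r+1},
  & x_0x'_1,\,x_1x'_1\colon c_{r+1}\to b_r
\end{array}
\]
Their number is $2p+2(p-\nu(h))+4\nu(h)$. Since $p\geq2$, each of them
joins two different vertices.
\end{proof}

\begin{Cor}\label{noloops}
No vertex of $M_h$ has a loop.
\end{Cor}
\begin{proof}
We check (L) at $\vec{g}\in q^{-1}(J_h)$. If some $y_r$ divides $f$,
take $f'=y_r$. Its degree is a non-zero element of $\Ker q$, because
$m\geq2$. Otherwise $f$ is a monomial map $q(\vec{g})\to q(\vec{g})$ in
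$\Gamma_h$. Write it as a composite of arrows and let $f'$ be the first
one. By Lemma~\ref{arrows}, its target lies in
$J_h\setminus\{q(\vec{g})\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{invariant}]
We first compute $\End_R(M)_\p$ up to Morita equivalence. In
$S[y_1^{-1}]$, the elements $x_0y_1^e,x_1,x'_0,x'_1$ have degrees in
$H\oplus0$ and generate a copy of $\overline{S}$. Put
$C=k[y_1^{\pm m},y_2/y_1,\ldots,y_e/y_1]$. For $a\in H$ and
$0\leq t<m$, we have
\[
S_{(a,t)}[y_1^{-m}]=y_1^t\,(\overline{S}_a\otimes_kC).
\]
Let $K$ be the fraction field of $C$. Then $R_\p$ is the localization
of $\overline{R}\otimes_kK$ at the maximal ideal $\mathfrak{n}$
generated by the non-constant monomials of $\overline{R}$. Moreover,
$\End_R(M)_\p$ is Morita equivalent to
\[
A_h=(\Gamma_h\otimes_kK)_{\mathfrak{n}}.
\]
This ring is semiperfect and basic. Its radical is generated by the
non-constant monomial maps, and $A_h/\rad A_h\cong K^{2p}$. The arrows
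of $\Gamma_h$ form a $K$-basis of $\rad A_h/\rad^2A_h$. By
Lemma~\ref{arrows}, this $A_h$-module has length $4p+2\nu(h)$.

Since $R$ is normal, both $\End_R(M)$ and $\End_R(M')$ have center
$R$. A Morita equivalence between them induces an automorphism of $R$,
which preserves $\p$ by Lemma~\ref{prime}(2). It therefore localizes to
a Morita equivalence between $A_h$ and $A_{h'}$. Both rings are basic,
so they are isomorphic. Comparing the lengths above gives
$\nu(h)=\nu(h')$.
\end{proof}

\section{Trialities of toric NCCRs in dimension four}

For $e=1$, the lattice polytope of the ring in
Section~\ref{secfamily} is the pyramid with base vertices
$(1,0,0)$, $(-1,p,0)$, $(0,p,0)$, $(0,0,0)$ and apex $(1,0,m)$. These
vertices belong to $x_0,x_1,x'_0,x'_1,y_1$ in this order.

\begin{Thm}\label{main4}
Let $p,m\geq2$ and $e=1$. Trialities are defined at every vertex of
every $M_h$. If $\nu(h)\neq\nu(h')$, then the triality webs of $M_h$
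and $M_{h'}$ are disjoint. Thus $R$ has $\lfloor p/2\rfloor+1$ toric
NCCRs with pairwise disjoint triality webs.
\end{Thm}
\begin{proof}
The first assertion is Corollary~\ref{noloops}. The prime $\p$ is not
maximal, since $\dim R/\p=1$. By Lemma~\ref{local}, every module $M$
obtained from $M_h$ by trialities satisfies $\add M_\p=\add(M_h)_\p$,
and similarly for $h'$. The second assertion now follows from
Proposition~\ref{invariant}. For $0\leq j\leq p/2$, a height function
with $j$ steps up, $j$ steps down and $p-2j$ flat steps has $\nu=2j$.
This gives the last assertion.
\end{proof}

\begin{Rem}
The theorem does not depend on the exact convention for triality. Its
proof applies to all mutations for which $\End_R(M)/[N]$ is finite
dimensional.

One may instead restrict triality to nodes that also have no adjoint
Fermi fields. For the simple module $U$ at the node, this means
$\Ext^2(U,U)=0$. Every vertex of $\Lambda_h$ satisfies this condition
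as well. Indeed, $\Lambda_h$-modules are the same as $\Z/m\Z$-graded
modules over $\Gamma_h[y_1]$. Hence $\Ext^2_{\Lambda_h}(U,U)$ is a
summand of
\[
\Ext^2_{\Gamma_h}(\overline{U},\overline{U})\oplus
\Ext^1_{\Gamma_h}(\overline{U},\overline{U})
\]
for a vertex simple $\overline{U}$ of $\Gamma_h$. The second term
vanishes by Lemma~\ref{arrows}. The first is dual to it, because
$\Gamma_h$ is $3$-Calabi--Yau \cite{IR}.
\end{Rem}

Together with Theorem~\ref{Tom}, the same invariant determines the
effect of triality for all fourfolds with class group of rank one.

\begin{Thm}\label{dichotomy}
Let $R$ be a four-dimensional Gorenstein toric singularity with divisor
class group of rank one, and let $P$ be its lattice polytope. Suppose
that $M_T$ and $M_{T'}$ give NCCRs and that $T\neq T'$. Then $M_{T'}$
is obtained from $M_T$ by trialities if and only if $P$ is not a
pyramid.
\end{Thm}
\begin{proof}
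Suppose that $P$ is a pyramid. Then $\p$ is not maximal, so trialities
preserve $\add(M_T)_\p$. Divisorial $R_\p$-modules have local
endomorphism rings. By Lemma~\ref{prime}(1), $\add(M_T)_\p$ therefore
determines $q(T)$, and hence $T=q^{-1}(q(T))$.

Suppose that $P$ is not a pyramid. Then $G=H$ and $l+l'=3$, and we may
assume $l=1$. By Theorems~\ref{Tom} and~\ref{IWthm}, $M_T$ and $M_{T'}$
are joined by single mutations, each of which replaces $S_a$ by
$S_{a+s}$ or conversely. Here $a$ is a minimal element of an upper set
$I$. Every monomial of $R$ other than $1$ is divisible by some $x_i$
and by some $x'_j$. The elements $a+\vec{x}_i$ and $a+s+\vec{x}'_j$
lie strictly between $a$ and $a+s$, so they belong to
$J(I)\setminus\{a\}$. Thus (L) holds at $a$ and at $a+s$, and these
mutations are trialities.
\end{proof}

\section{Irreducible mutations in dimension at least five}

We return to the rings of Section~\ref{secfamily} and assume $e\geq2$.

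\begin{Thm}\label{main5}
Let $p,m,e\geq2$. Suppose that $M$ and $M'$ are obtained from $M_h$ and
$M_{h'}$ by finite sequences of irreducible mutations. If $\End_R(M)$
and $\End_R(M')$ are Morita equivalent, then $\nu(h)=\nu(h')$.
\end{Thm}

Here $\End_R(M)/[N]$ may be infinite dimensional, so we need a
different reason for the hypothesis of Lemma~\ref{local}. It comes from
a line bundle. Let $W\subseteq\Spec R$ be the open set where some
$y_r^m$ does not vanish, and put
\[
Z=V(\p)\cap W=(\mathbb{A}^e\setminus\{0\})/\mu_m,\qquad
L=S_{(0,0,1)}.
\]
The variety $Z$ is smooth, since $\mu_m$ acts freely by scalars. The
module $L$ is freely generated by $y_r$ where $y_r^m\neq0$, so it is
invertible on $W$.

\begin{Lem}\label{linebundle}
The line bundle $L|_Z$ is non-trivial.
\end{Lem}
\begin{proof}
The transition functions of $L|_Z$ are the $y_r/y_{r'}$. Since
$e\geq2$, its sections are the polynomials in $y_1,\ldots,y_e$ all of
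whose terms have degree congruent to $1$ modulo $m$. Such a polynomial
vanishes at the origin. Again because $e\geq2$, it also vanishes at
some other point.
\end{proof}

\begin{Prop}\label{twosummands}
Let $M$ be a graded module giving an NCCR such that
$\add M_\p=\add(M_h)_\p$. Let $M_0$ and $N$ be as in
Definition~\ref{deftri}. Then $\add N_\p=\add M_\p$.
\end{Prop}
\begin{proof}
Suppose not. Then $M_h$ has a divisorial summand $D$ such that $D_\p$
is not a direct summand of $N_\p$. For an $R$-module $X$, put
\[
F(X)=\Hom_R(D,X)\big/
\{\varphi\mid\varphi_\p\text{ is not a split monomorphism}\}.
\]
Since $\End_{R_\p}(D_\p)=R_\p$ is local, the set in the denominator is
a submodule, and it contains $\p\Hom_R(D,X)$. Thus $F$ is an additive
$R$-linear functor to $R/\p$-modules. For a prime $\q\supseteq\p$, the
module $F(X)_\q$ is given by the same formula over $R_\q$, so it is an
additive functor of $X_\q$. The module $F(D)$ has rank one over $R/\p$,
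and $F(N)=0$.

Let $X$ be a graded $R$-module. The algebra $\End_R(M)$ has finite
global dimension, so $\Hom_R(M,X)$ has a finite graded projective
resolution. It comes from a complex of graded modules
\begin{equation}\label{resolution}
0\to X_n\to\cdots\to X_0\to X\to0\qquad(X_i\in\add M)
\end{equation}
that becomes exact under $\Hom_R(M,-)$. Each $X_i$ is a direct sum of
shifts of $M_0$ and an object of $\add N$. Hence
$F(X_i)\cong F(M_0)^{\oplus a_i}$ for some $a_i\geq0$. Put
$a(X)=\sum_i(-1)^ia_i$.

Suppose that $\q\supseteq\p$ and $X_\q\in\add M_\q$. Then
$\Hom_R(M,-)_\q$ takes \eqref{resolution} to a bounded exact complex of
projective modules, which is contractible. The functor
$\Hom_{R_\q}(M_\q,-)$ is fully faithful on $\add M_\q$, so
\eqref{resolution} is itself contractible at $\q$. Consequently
\begin{equation}\label{Fresolution}
0\to F(M_0)^{\oplus a_n}\to\cdots\to F(M_0)^{\oplus a_0}\to F(X)\to0
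\end{equation}
is exact at $\q$. We apply this to two modules.

First take $X=D$ and $\q=\p$. Counting ranks in \eqref{Fresolution}
shows that $a(D)$ times the rank of $F(M_0)$ equals one. So the sheaf
$\mathcal{F}=F(M_0)|_Z$ has rank one.

Next take $X=(M_0\otimes_RL)^{**}$. On $W$, this module equals
$M_0\otimes L$ and is locally isomorphic to $M_0$. Thus
\eqref{Fresolution} is exact at every point of $Z$. Moreover, the
natural isomorphism between $\Hom_R(D,X)$ and $\Hom_R(D,M_0)\otimes L$
on $W$ matches the submodules defining $F$, as one sees by trivializing
$L$. Hence $F(X)|_Z\cong\mathcal{F}\otimes L|_Z$. In the Grothendieck
group of coherent sheaves on $Z$, we obtain
\[
[\mathcal{F}\otimes L|_Z]=a(X)\,[\mathcal{F}].
\]
Comparing ranks gives $a(X)=1$. Since $Z$ is smooth and $\mathcal{F}$
has rank one, taking determinants gives
$\det\mathcal{F}\otimes L|_Z\cong\det\mathcal{F}$. This contradicts
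Lemma~\ref{linebundle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
By Theorem~\ref{IWthm}, every module in the sequence from $M_h$ to $M$
is a graded module giving an NCCR. By Proposition~\ref{twosummands},
Lemma~\ref{local} and induction on the length of the sequence, we have
$\add M_\p=\add(M_h)_\p$. In the same way,
$\add M'_\p=\add(M_{h'})_\p$. Now apply Proposition~\ref{invariant}.
\end{proof}

\section{Examples}

We describe the smallest cases of Theorems~\ref{main4} and~\ref{main5}.

\begin{Ex}\label{exF0}
Let $p=m=2$ and $e=1$. Then $\overline{R}$ is the anticanonical ring of
$\mathbb{P}^1\times\mathbb{P}^1$, and $R$ is the ring of invariants of
$\overline{R}[y_1]$ under the involution changing the signs of $x_0$
and $y_1$. Consider the height functions $h=(0,0)$ and $h'=(0,1)$, for
which $\nu(h)=0$ and $\nu(h')=2$. The quivers of $\Gamma_h$ and
$\Gamma_{h'}$ are as follows, where a label gives the number of arrows.
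\[
\xymatrix@C=36pt@R=30pt{
b_0 \ar[r]^{2} & c_0 \ar[d]^{2}\\
c_1 \ar[u]^{2} & b_1 \ar[l]^{2}
}
\qquad\qquad
\xymatrix@C=36pt@R=30pt{
b_0 \ar[r]^{2} & c_0 \ar[dl]_{4}\\
b_1 \ar[u]^{2} \ar[r]_{2} & c_1 \ar[u]_{2}
}
\]
To obtain the quivers of $\Lambda_h$ and $\Lambda_{h'}$, take two
copies of each vertex and of each arrow, and join the two copies of
each vertex by an arrow $y_1$ in each direction. The results have eight
vertices and no loops, and have $24$ and $32$ arrows respectively. The
two algebras are derived equivalent, but their triality webs are
disjoint.
\end{Ex}

\begin{Ex}
Let $p=m=e=2$. Then $\vec{x}_0=\vec{x}_1$, and
\[
R=\overline{R}\otimes_kk[y_1^2,y_1y_2,y_2^2]
\]
is the product of the cone in Example~\ref{exF0} with a surface
singularity of type $A_1$. Let $\Pi$ be the preprojective algebra of
type $\widetilde{A}_1$. For $h$ and $h'$ as above, we have
$\Lambda_h=\Gamma_h\otimes_k\Pi$ and
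$\Lambda_{h'}=\Gamma_{h'}\otimes_k\Pi$. By Theorem~\ref{Tom}(2), one
irreducible mutation takes $\Gamma_h$ to $\Gamma_{h'}$. By
Theorem~\ref{main5}, no sequence of irreducible mutations takes
$\Gamma_h\otimes_k\Pi$ to $\Gamma_{h'}\otimes_k\Pi$.
\end{Ex}

\appendix

\section{NCCRs of faces}\label{appfaces}

In this appendix, we prove the conjecture of Malter and Sheshmani
\cite[\S~3]{MS26}. For a lattice polytope $P$, let $R_P$ be the
Gorenstein toric ring defined by the cone over $P$.

\begin{Thm}\label{faces}
Let $Q$ be a face of positive dimension of a lattice polytope $P$. If
$R_P$ has an NCCR, then so does $R_Q$.
\end{Thm}
\begin{proof}
We begin as in \cite{MS26}. A localization of $R_P$ at a monomial is
isomorphic to $A\otimes_kB$, where $A=R_Q$ and $B$ is a Laurent
polynomial ring. Hence $A\otimes_kB$ has an NCCR
$\Lambda=\End_{A\otimes B}(M)$. We show that
$\Lambda_b=\Lambda\otimes_Bk(b)$ is an NCCR of $A$ for a general closed
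point $b\in\Spec B$.

The ideal of $b$ is generated by a regular sequence, so $\Lambda_b$ is
a maximal Cohen--Macaulay $A$-module, and in particular reflexive. Over
a regular local ring, a reflexive module whose endomorphism ring is
free is itself free \cite[Theorem 4.4]{AG}. Thus $M$ is locally free
over the regular locus of $A$ times $\Spec B$. Let $M'$ be the
reflexive hull of $M\otimes_Bk(b)$. The natural map
$\Lambda_b\to\End_A(M')$ is a map of reflexive modules that is
bijective on the regular locus of $A$. Hence it is an isomorphism.

It remains to bound the global dimension. Let $K$ be the fraction field
of $B$, and put $E=\Lambda\otimes_B\Lambda^{\rm op}$. A subscript $K$
denotes $-\otimes_BK$. The algebra $E_K$ is module-finite over a
finitely generated commutative $K$-algebra. Hence its simple modules
are finite dimensional, and their projective dimensions compute
$\gl E_K$. Since $K$ has characteristic zero, each of them is a direct
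summand of $U\otimes_KU'$ for simple modules $U$ over $\Lambda_K$ and
$U'$ over $\Lambda_K^{\rm op}$. Therefore
$\gl E_K\leq2\gl\Lambda_K<\infty$.

Resolve $\Lambda$ by finitely generated free $E$-modules. A high syzygy
becomes projective over $E_K$, and hence after inverting one non-zero
element of $B$. By generic flatness, we may also assume that $\Lambda$
becomes flat over this localization of $B$, and then so does $E$. We
obtain a finite projective bimodule resolution of $\Lambda$ that stays
exact under $-\otimes_Bk(b)$ for general $b$. So $\Lambda_b$ has finite
projective dimension over $\Lambda_b\otimes_k\Lambda_b^{\rm op}$, which
implies $\gl\Lambda_b<\infty$.
\end{proof}

Every lattice polytope is lattice equivalent to a face of a reflexive
polytope \cite[Proposition 2.2]{HM}. This gives the reduction proposed
in \cite[\S~4]{MS26}.

\begin{Cor}
Van den Bergh's conjecture that every affine Gorenstein toric variety
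has an NCCR \cite[Conjecture 3.7]{VdB23} holds if and only if $R_P$ has
an NCCR for every reflexive polytope $P$.
\end{Cor}

\end{document}
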